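\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\setlist[enumerate]{label=\textup{(\roman*)}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\idx}[1]{\lvert#1\rvert}
\newcommand{\aug}[1]{\widehat{#1}}
\newcommand{\Cyc}[1]{\mathrm{C}_{#1}}
\newcommand{\Quat}[1]{\mathrm{Q}_{#1}}
\newcommand{\ANC}{\textsf{ANC}}
\newcommand{\cmet}{\varkappa}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
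\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\def\blankfootnote{\xdef\@thefnmark{}\@footnotetext}
\makeatother

\title{Primitivity of finite nilpotent linear groups via a norm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  \small
  Rossmann determined which finite nilpotent groups act faithfully and
  primitively on a vector space over a prescribed number field.
  We give a short proof of his theorem.
  The relevant groups act semilinearly on a cyclotomic extension of the ground
  field, and every non-abelian case can be read off from the solubility of a
  single norm equation.
\end{abstract}

\blankfootnote{{\itshape 2020 Mathematics Subject Classification.} 20D15, 20H20.}

\section{Introduction}

Consider an irreducible group $G \le \GL(V)$, where $V$ has finite dimension
over a field~$K$.
A \textbf{system of imprimitivity} for $G$ is a $G$-invariant set of at least
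two non-zero subspaces, called blocks, whose direct sum is $V$.
If there is no such system, then $G$ is \textbf{primitive}.
By Clifford's theorem, an abelian normal subgroup of a finite primitive group
spans a field and is therefore cyclic.
Among finite nilpotent groups, the only candidates for primitivity are thus
those without non-cyclic abelian normal subgroups.
Following Rossmann, we call them \textbf{\ANC{} groups}.

\paragraph{Finite ground fields.}
The primitive nilpotent subgroups of $\GL_d(\F_q)$ were described and
classified by Detinko and Flannery \cite{DF04,DF05}.
In the non-abelian case, they work with the field spanned by a cyclic subgroup
of index $2$ and with the automorphism that the group induces on this field
\cite[\S 5]{DF05}.

\paragraph{Previous work: number fields.}
Rossmann \cite[Thm~3.1]{Ros15} showed that in characteristic zero, each \ANC{}
group $G$ has an essentially unique realisation $G(K)$ as an irreducible
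$K$-linear group.
His main result \cite[Cor.~6.2, Thm~6.3]{Ros15} decides, for every number field
$K$ and every $G$, whether $G(K)$ is primitive.
The answer is phrased in terms of numerical invariants $\cmet_K$ and
$\cmet_K^\pm$, which descend from work of Leedham-Green and Plesken
\cite{LGP86} on Sylow subgroups.

The proof in \cite{Ros15} has three stages.
First, $G(K)$ is constructed from explicit matrix representations and a
computation of Schur indices.
Next, primitivity criteria are imported from the study of maximal subgroups of
\ANC{} groups in \cite[\S\S 7--8]{Ros11}, a sequel to \cite{Ros10};
see \cite[Prop.~4.4, Rem.~4.5]{Ros15}.
Finally, these criteria are rewritten by means of a case analysis of
intersections of subfields of cyclotomic fields \cite[\S 5]{Ros15}.

\paragraph{Results.}
We reprove the existence and uniqueness of $G(K)$ (Theorem~\ref{thm:unique})
and the full characterisation of its primitivity (Theorem~\ref{thm:main}).
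The proofs need no Schur indices, no study of non-abelian maximal subgroups,
and no case analysis of intersections.
Beyond textbook material, we quote only the two classical theorems in
\S\ref{s:background}, on which the original proof also depends.

The idea is as follows.
If $G$ is non-abelian of order $2n$ and $G(K)$ is primitive, then $G(K)$ is
generated by two maps $x \mapsto \zeta_n x$ and $x \mapsto c\bar x$ on the
field $K(\zeta_n)$.
Here the bar is a field automorphism and $c$ solves a norm equation
$c \bar c = \pm 1$.
By uniqueness of $G(K)$, we are free to use any solution $c$.
The group turns out to be imprimitive exactly when $c$ can be chosen in a
subfield $K(\zeta_n^p)$ of prime index $p$ (Proposition~\ref{prop:crit}).
The five non-abelian cases of Rossmann's theorem, including the exceptional
ones involving $\Quat 8$ and $\Quat{16}$, are all instances of this criterion.

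\paragraph{Origins of the ingredients.}
Theorem~\ref{thm:main} is Rossmann's, and the relevance to it of the degrees
$\idx{K(\zeta_n):K(\zeta_n^p)}$ and of the equation $x^2+y^2=-1$ is known from
\cite{Ros10,Ros11,Ros15}.
Our proof of Theorem~\ref{thm:unique} twists modules by automorphisms, as
Barker does for $p$-groups in \cite[Lem.~2.6]{Bar06}.
The semilinear model is the classical description of the simple module of a
split cyclic algebra.
The passage to a subgroup of index $2$ and the merging of blocks in
Lemma~\ref{lem:blocks} are standard; cf.\ \cite[Lem.~2.6, Lem.~3.2]{DF05}.
Our contribution is the uniform criterion in
Proposition~\ref{prop:crit}\ref{crit2} and the short route from there to the
theorem.

\subsection*{\itshape Notation}
Groups act on the left and $\N$ is the set of positive integers.
The cyclic group of order $n$ is $\Cyc n$, and $\Quat{2^k}$ is the generalised
quaternion group of order $2^k \ge 8$.
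The exponent of a prime $p$ in $d \in \N$ is $\nu_p(d)$, and
$\ord(q \bmod m)$ is the order of $q$ as a unit modulo $m$.
By $\zeta_d$ we mean a primitive $d$th root of unity in a fixed algebraic
closure $\bar K$ of $K$.

\section{Background}
\label{s:background}

\paragraph{\ANC{} groups.}
We write $G_2$ for the Sylow $2$-subgroup of a finite nilpotent group $G$.

\begin{thm}[{Roquette \cite[Lem.~3]{Roq58}}]
  An \ANC{} group $G$ is either cyclic or of the form $G_2 \times \Cyc m$,
  where $m$ is odd and $G_2$ is generalised quaternion of order at least $8$,
  or dihedral or semidihedral of order at least $16$.
\end{thm}

We use the following notation for a non-abelian \ANC{} group $G$ throughout.
Its order is $2n$, where $n = 2^j m$ with $m$ odd, and
\begin{equation}
  \label{eq:pres}
  G = \langle a, g \mid a^n = 1,\ gag^{-1} = a^t,\ g^2 = z \rangle.
\end{equation}
Here $t \equiv 1 \bmod m$. The remaining data, and a sign $\vartheta$, are as
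follows.
\begin{center}
  \begin{tabular}{l|c|c|c|c}
    $G_2$ & $j$ & $t \bmod 2^j$ & $z$ & $\vartheta$ \\
    \hline
    dihedral & $\ge 3$ & $-1$ & $1$ & $1$ \\
    semidihedral & $\ge 3$ & $2^{j-1}-1$ & $1$ & $1$ \\
    generalised quaternion & $\ge 2$ & $-1$ & $a^{n/2}$ & $-1$
  \end{tabular}
\end{center}
Thus $t$ has order $2$ modulo $n$, and $A = \langle a \rangle$ is a
self-centralising subgroup of index~$2$.
A normal subgroup which meets $A$ trivially centralises $A$ and so is trivial.
Hence a $G$-module is faithful as soon as it is faithful for $A$.
In the quaternion case, every element of $G_2 \setminus A$ has square
$a^{n/2}$.

\paragraph{Sums of two squares.}
The completion of a number field $F$ at a prime $\fp$ is denoted by $F_{\fp}$.
The following is the local-global principle for the splitting of Hamilton's
quaternions.

\begin{thm}[{See \cite{FGS71}}]
  \label{thm:squares}
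  In a number field $F$, the element $-1$ is a sum of two squares if and only
  if $F$ is totally imaginary and $\idx{F_{\fp}:\Q_2}$ is even for each prime
  $\fp$ of $F$ above $2$.
\end{thm}

\section{Irreducible realisations}
\label{s:unique}

Linear groups on $K$-spaces $V$ and $W$ are \textbf{similar} if some
$K$-isomorphism $V \to W$ carries one to the other.

\begin{thm}[{Cf.\ \cite[Thm~3.1]{Ros15}}]
  \label{thm:unique}
  Let $G$ be an \ANC{} group whose order is not divisible by the characteristic
  of $K$.
  Up to similarity, exactly one irreducible $K$-linear group is isomorphic
  to~$G$. We denote it by $G(K)$.
\end{thm}
\begin{proof}
  If $G$ is cyclic, put $G = A = \langle a \rangle$ and $n = \idx G$.
  Let $X$ be the $\bar K G$-module induced from the character
  $a \mapsto \zeta_n$ of $A$.
  It is irreducible: either $\dim X = 1$, or $a$ has the two distinct
  eigenvalues $\zeta_n$, $\zeta_n^t$ and $g$ swaps the two eigenlines.

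  As $\zeta_n$ is an eigenvalue of $a$ on $KG$, it is an eigenvalue of $a$ on
  some irreducible summand $V$ of $KG$.
  Then $V$ is faithful for $A$, hence for $G$. This proves existence.

  Let $W$ be any faithful irreducible $KG$-module.
  The fixed space of a non-trivial subgroup of $A$ is a proper submodule of $W$,
  hence zero.
  So all eigenvalues of $a$ on $W$ have order~$n$.
  For $k$ coprime to $n$, the map $a \mapsto a^k$ (with $g \mapsto g$ in the
  non-abelian case) defines an automorphism of $G$, and twisting $W$ by it does
  not change the image of $G$ in $\GL(W)$.
  We may thus assume that $\zeta_n$ is an eigenvalue of $a$ on $W$.
  By Frobenius reciprocity and Maschke's theorem, $X$ is then a summand of both
  $\bar K \otimes V$ and $\bar K \otimes W$.
  Hence
  $\bar K \otimes \Hom_{KG}(V,W) = \Hom_{\bar KG}(\bar K\otimes V,\bar K\otimes W)
  \ne 0$, and $V \cong W$ by Schur's lemma.
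\end{proof}

\section{A norm criterion for primitivity}
\label{s:crit}

We continue to assume that the characteristic of $K$ does not divide the order
of the group under consideration.
Given $n$, write $\zeta = \zeta_n$, $L = K(\zeta)$, and $L_d = K(\zeta_d)$ for
$d \mid n$.
For a prime $p \mid n$, we have $\zeta^p \in L_{n/p}$ and so
$\idx{L:L_{n/p}} \le p$.
Call $p$ \textbf{critical} (for $n$) if equality holds.
In that case,
\begin{equation}
  \label{eq:blocks}
  L = L_{n/p} \oplus \zeta L_{n/p} \oplus \dotsb \oplus \zeta^{p-1} L_{n/p}.
\end{equation}

\begin{prop}
  \label{prop:crit}
  \leavevmode
  \begin{enumerate}
  \item
    \label{crit1}
    $\Cyc n(K)$ is primitive if and only if no prime is critical for $n$.
  \item
    \label{crit2}
    For $G$ as in \eqref{eq:pres}, the group $G(K)$ is primitive if and only if
    all of the following hold.
    \begin{itemize}[leftmargin=3em]
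    \item[\textup{(P1)}]
      There is a $K$-automorphism $x \mapsto \bar x$ of $L$ with
      $\bar\zeta = \zeta^t$.
    \item[\textup{(P2)}]
      The equation $c \bar c = \vartheta$ has a solution $c \in L$.
    \item[\textup{(P3)}]
      If $p$ is critical for $n$, then it has no solution $c \in L_{n/p}$.
    \end{itemize}
  \end{enumerate}
\end{prop}

We regard $\langle \zeta \rangle$ as a $K$-linear group acting on $L$ by
multiplication.
It spans $L$ and is therefore irreducible.

\begin{lemma}
  \label{lem:blocks}
  Let $H$ be an imprimitive $K$-linear group on $L$ which contains
  $\langle \zeta \rangle$ as a normal subgroup.
  Then, for some critical prime $p$, there is a system of imprimitivity for $H$
  consisting of one-dimensional $L_{n/p}$-subspaces.
\end{lemma}
\begin{proof}
  Take any system of imprimitivity, with $r$ blocks say.
  By irreducibility, $\zeta$ permutes the blocks in a single cycle, so
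  $r \mid n$.
  Choose a prime $p \mid r$.
  The normal subgroup $\langle \zeta^p \rangle$ of $H$ has $p$ orbits on the
  blocks, and $H$ permutes these orbits.
  Summing over each orbit, we obtain a system of $p$ blocks, each of which is a
  non-zero vector space over $K[\zeta^p] = L_{n/p}$.
  Since $\idx{L:L_{n/p}} \le p$, each has dimension one and $p$ is critical.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
  \ref{crit1}
  We may take $\Cyc n(K) = \langle \zeta \rangle$.
  If $p$ is critical, then $\zeta$ permutes the summands in \eqref{eq:blocks}.
  Lemma~\ref{lem:blocks} gives the converse.

  \ref{crit2}
  Suppose that $G = G(K) \le \GL(V)$ is primitive and let $U$ be an irreducible
  $KA$-submodule of $V$.
  Then $V = U + gU$.
  If $U \ne gU$, then $\{U,gU\}$ would be a system of imprimitivity, so $V = U$.
  Hence $K[a]$ is a field, which we identify with $L$, and $V = Lv$ for any
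  $v \ne 0$.
  Since $a$ is a primitive $n$th root of unity in $L$, we have
  $g^2 = \vartheta$, and conjugation by $g$ is an automorphism as in (P1).
  Writing $gv = cv$ with $c \in L$, we find that
  $\vartheta v = g^2 v = \bar c c v$. This is (P2).

  It remains to assume (P1) and (P2) and to show that primitivity is equivalent
  to (P3).
  For any solution $c \in L$ of $c\bar c = \vartheta$, the maps
  \[
    a \cdot x = \zeta x, \qquad g \cdot x = c \bar x \qquad (x \in L)
  \]
  satisfy the relations in \eqref{eq:pres}.
  They make $L$ a $KG$-module which is faithful and irreducible for $A$, hence
  for $G$.
  By Theorem~\ref{thm:unique}, this module realises $G(K)$, whichever solution
  $c$ we use.

  If (P3) fails for $p$, use a solution $c \in L_{n/p}$.
  Then $g \cdot \zeta^i L_{n/p} = \zeta^{it} L_{n/p}$.
  So $G$ permutes the summands in \eqref{eq:blocks} and $G(K)$ is imprimitive.

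  Conversely, let $G(K)$ be imprimitive.
  Take a critical prime $p$ and a block $uL_{n/p}$ from Lemma~\ref{lem:blocks}.
  If $\vartheta = 1$, then the solution $1$ violates (P3), so let
  $\vartheta = -1$.
  As $A$ is transitive on the blocks, some $h \in Ag$ stabilises $uL_{n/p}$.
  After replacing $h$ by $h^m$, we have $h \in G_2 \setminus A$, so that
  $h^2 = a^{n/2}$ acts as $-1$.
  Write $h \cdot u = bu$ with $b \in L_{n/p}$.
  Like every element of $Ag$, the map $h$ is semilinear with respect to the bar.
  Hence $-u = h \cdot (bu) = \bar b b u$, and $b$ violates (P3).
\end{proof}

The odd primes in (P3) can be dealt with at once.

\begin{lemma}
  \label{lem:odd}
  Let $G$ be as in \eqref{eq:pres} and let $p$ be a prime divisor of $m$.
  \begin{enumerate}
  \item
    \label{odd1}
    $p$ is critical for $n$ if and only if it is critical for $m$.
  \item
    \label{odd2}
    If \textup{(P1)} and \textup{(P2)} hold and $p$ is critical, then
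    \textup{(P3)} fails for $p$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \ref{odd1}
  In the identity
  $\idx{L:L_{n/p}}\,\idx{L_{n/p}:L_{m/p}} = \idx{L:L_m}\,\idx{L_m:L_{m/p}}$,
  the two inner degrees arise from adjoining $\zeta_{2^j}$ and so are powers
  of $2$.
  The two outer ones are at most $p$. Hence if one of them equals $p$, then so
  does the other.

  \ref{odd2}
  Let $c \bar c = \vartheta$ and let $b$ be the norm of $c$ from $L$ to
  $L_{n/p}$.
  As $\Gal(L/K)$ is abelian, $\bar b$ is the norm of $\bar c$.
  Thus $b \bar b = \vartheta^p = \vartheta$.
\end{proof}

\section{Cyclotomic invariants}
\label{s:cyclo}

In this section and the next, $K \subset \bar\Q$ is a number field.
We recall the invariants of \cite{Ros15}.
Put $\E_d = \Q(\zeta_d)$.
For $d = 2^i e$ with $e$ odd, put
$\E_d^\pm = \E_e(\zeta_{2^i} \pm \zeta_{2^i}^{-1})$ if $i \ge 3$, and
$\E_d^\pm = \E_e$ otherwise.
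Given $n \in \N$, let $M = K \cap \E_n$ and
\[
  \cmet_K(n) = \gcd\{ d \in \N : M \subset \E_d \}, \qquad
  \cmet_K^\pm(n) = \gcd\{ d \in \N : M \subset \E_d^\pm \},
\]
with the convention $\gcd \emptyset = 0$.
For $k \in \N$, the symbol $\aug k$ stands for the supernatural number
$\lcm(k,2,3,5,7,\dotsc)$.
Thus $n \mid \aug k$ means that $\nu_p(n) \le \max(1,\nu_p(k))$ for all primes
$p$.

We need two standard facts.
First, $\E_d \cap \E_e = \E_{\gcd(d,e)}$ for all $d,e \in \N$.
Hence $M \subset \E_d$ if and only if $\cmet_K(n) \mid d$, and in particular
$\cmet_K(n) \mid n$.
Secondly, restriction is an isomorphism
\begin{equation}
  \label{eq:res}
  \Gal(L/K) \cong \Gal(\E_n/M).
\end{equation}

\begin{lemma}
  \label{lem:critical}
  A prime $p \mid n$ is critical for $n$ if and only if $p^2 \mid n$ and
  $p \mid n/\cmet_K(n)$.
  Consequently, no prime is critical for $n$ if and only if
  $n \mid \aug{\cmet_K(n)}$.
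\end{lemma}
\begin{proof}
  By \eqref{eq:res}, $\idx{L:L_{n/p}} = \idx{\E_n : M\E_{n/p}}$.
  Now $\idx{\E_n:\E_{n/p}}$ is $p$ if $p^2 \mid n$ and $p-1$ otherwise.
  So $p$ is critical if and only if $p^2 \mid n$ and $M \subset \E_{n/p}$.
  This inclusion means that $\cmet_K(n) \mid n/p$.
\end{proof}

\begin{lemma}
  \label{lem:P1}
  Let $G$ be as in \eqref{eq:pres}.
  \begin{enumerate}
  \item
    \label{plus}
    If $G_2$ is dihedral or generalised quaternion, then \textup{(P1)} is
    equivalent to $\cmet_K^+(n) \ne 0$.
  \item
    \label{minus}
    If $G_2$ is semidihedral and $2$ is not critical for $n$, then
    \textup{(P1)} is equivalent to $\cmet_K^-(n) \mid n$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $\tau$ be the automorphism of $\bigcup_d \E_d$ which fixes the roots of
  unity of odd order and raises those of $2$-power order to the power $-1$ in
  case \ref{plus}, and to the power $2^{j-1}-1$ in case \ref{minus}.
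  Then $\tau(\zeta) = \zeta^t$.
  By \eqref{eq:res}, (P1) says that $\tau$ fixes $M$ pointwise.

  \ref{plus}
  For every $d$, the fixed field of $\tau$ in $\E_d$ is $\E_d^+$.
  So (P1) holds if and only if $M$ lies in some $\E_d^+$.

  \ref{minus}
  Here $\tau(\zeta_{2^j}) = -\zeta_{2^j}^{-1}$, so the fixed field of $\tau$ in
  $\E_d$ is $\E_d^-$ whenever $\nu_2(d) = j$.
  Thus (P1) gives $M \subset \E_n^-$ and $\cmet_K^-(n) \mid n$.
  Conversely, if $\cmet_K^-(n) \mid n$, then $M \subset \E_d^-$ for some $d$
  with $\nu_2(d) \le j$.
  We have $\cmet_K(n) \mid d$ since $M \subset \E_d$, and
  $2^j \mid \cmet_K(n)$ by Lemma~\ref{lem:critical}.
  Hence $\nu_2(d) = j$ and $\tau$ fixes $M$ pointwise.
\end{proof}

\section{The classification over number fields}
\label{s:main}

For a number field $K$ and odd $m \in \N$, consider the following conditions at
the infinite and the dyadic primes.
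\begin{itemize}[leftmargin=3em]
\item[(I)] $m > 1$ or $K$ is totally imaginary.
\item[(D)] For each prime $\fp$ of $K$ above $2$, the product
  $\ord(2 \bmod m) \cdot \idx{K_{\fp}:\Q_2}$ is even.
\end{itemize}

\begin{thm}[{Rossmann \cite[Cor.~6.2, Thm~6.3]{Ros15}}]
  \label{thm:main}
  Let $K$ be a number field.
  The group $\Cyc n(K)$ is primitive exactly when $n \mid \aug{\cmet_K(n)}$.
  If $G$ is a non-abelian \ANC{} group of order $2n$, where $n = 2^j m$ with
  $m$ odd, then $G(K)$ is primitive exactly when all conditions in the relevant
  row below are met.
  \begin{center}
    \upshape
    \renewcommand{\arraystretch}{1.5}
    \begin{tabular}{l|l}
      $G_2$ & conditions \\
      \hline
      dihedral &
      $\cmet_K^+(n) \ne 0$; \quad $n \mid \aug{\cmet_K(n)}$ \\
      semidihedral &
      $\cmet_K^-(n) \mid n$; \quad $n \mid \aug{\cmet_K(n)}$ \\
      $\Quat{2^{j+1}}$, $j \ge 4$ &
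      $\cmet_K^+(n) \ne 0$; \quad $n \mid \aug{\cmet_K(n)}$; \quad (I) \\
      $\Quat{16}$ &
      $\cmet_K^+(n) \ne 0$; \quad $m \mid \aug{\cmet_K(m)}$; \quad (I); \quad
      if (D), then $n/\cmet_K(n)$ is odd \\
      $\Quat 8$ &
      $\cmet_K^+(n) \ne 0$; \quad $m \mid \aug{\cmet_K(m)}$; \quad (I); \quad (D)
    \end{tabular}
  \end{center}
\end{thm}

All that is still needed is to decide where the norm equation is soluble.

\begin{lemma}
  \label{lem:norm}
  Let $G_2$ be generalised quaternion, assume \textup{(P1)}, and let
  $1 \le i \le j$.
  In the field $L_{2^i m}$, the equation $c \bar c = -1$ is
  \begin{itemize}
  \item insoluble for $i = 1$,
  \item soluble for $i = 2$ if and only if \textup{(I)} and \textup{(D)} hold,
  \item soluble for $i \ge 3$ if and only if \textup{(I)} holds.
  \end{itemize}
\end{lemma}
\begin{proof}
  The bar fixes $L_{2m} = L_m$ pointwise and negates $\sqrt{-1}$.
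  So $c \bar c = c^2 \ne -1$ for $c \in L_{2m}$.

  Let $i \ge 2$ and $F = L_m(\zeta_{2^i} + \zeta_{2^i}^{-1})$.
  The bar fixes $F$ pointwise and $\idx{L_{2^im}:F} \le 2$, so
  $L_{2^i m} = F \oplus F\sqrt{-1}$.
  Our equation becomes $x^2 + y^2 = -1$ with $x,y \in F$, and
  Theorem~\ref{thm:squares} applies.
  Since $\zeta_{2^i} + \zeta_{2^i}^{-1}$ is totally real, $F$ is totally
  imaginary if and only if (I) holds.
  If $i \ge 3$, then $\sqrt 2 \in F$, so all local degrees of $F$ above $2$ are
  even.
  If $i = 2$, then the completions of $F$ above $2$ are the fields
  $K_{\fp}(\zeta_m)$ with $\fp \mid 2$.
  The degree of such a field over $\Q_2$ is a common multiple of
  $\idx{K_{\fp}:\Q_2}$ and $\idx{\Q_2(\zeta_m):\Q_2} = \ord(2 \bmod m)$ which
  divides their product.
  These degrees are therefore all even if and only if (D) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
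  We apply Proposition~\ref{prop:crit}.
  The cyclic case follows from Lemma~\ref{lem:critical}.

  Let $G_2$ be dihedral or semidihedral.
  Then $c = 1$ solves the norm equation.
  So $G(K)$ is primitive if and only if (P1) holds and no prime is critical for
  $n$.
  Lemmas~\ref{lem:critical} and \ref{lem:P1} turn this into the first two rows.

  Let $G_2$ be generalised quaternion.
  By Lemma~\ref{lem:P1}, (P1) means that $\cmet_K^+(n) \ne 0$.
  Given (P1), Lemma~\ref{lem:norm} with $i = j$ shows that (P2) amounts to (I)
  if $j \ge 3$, and to (I) and (D) if $j = 2$.
  Assume (P1) and (P2).
  By Lemmas~\ref{lem:odd} and \ref{lem:critical}, (P3) holds for all odd primes
  if and only if no odd prime is critical for $n$, that is, if and only if
  $m \mid \aug{\cmet_K(m)}$.
  For $p = 2$, we use Lemma~\ref{lem:norm} with $i = j-1$, together with
  Lemma~\ref{lem:critical}.
  \begin{itemize}
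  \item
    If $j \ge 4$, then $L_{n/2}$ contains a solution.
    So (P3) says that no prime at all is critical for $n$, that is,
    $n \mid \aug{\cmet_K(n)}$.
  \item
    If $j = 3$, then $L_{n/2}$ contains a solution if and only if (D) holds.
    In that case, (P3) also requires that $2$ is not critical, that is,
    $n/\cmet_K(n)$ is odd.
  \item
    If $j = 2$, then $L_{n/2}$ contains no solution and there is no further
    condition.
    \qedhere
  \end{itemize}
\end{proof}

\begin{rem}
  The arithmetic input cannot be weakened substantially.
  If $\sqrt{-1} \notin K$, then Proposition~\ref{prop:crit} shows that
  $\Quat 8(K)$ is primitive if and only if $-1$ is a sum of two squares in $K$.
  For such fields, Theorem~\ref{thm:squares} is thus equivalent to the single
  case $G = \Quat 8$ of Theorem~\ref{thm:main}.
\end{rem}

\section{Application: finite fields}

Since \S\S\ref{s:unique}--\ref{s:crit} are valid in any coprime
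characteristic, the same criterion also recovers the description of the
non-abelian groups found by Detinko and Flannery.

\begin{cor}[{Cf.\ \cite[\S\S 4--6]{DF05}}]
  Let $G$ be as in \eqref{eq:pres} and let $q$ be a prime power coprime to $n$.
  Then $G(\F_q)$ is primitive if and only if $q \equiv t \bmod 2^j$, the number
  $k = \ord(q \bmod m)$ is odd, and $\Cyc m(\F_q)$ is primitive.
\end{cor}
\begin{proof}
  (P1) says that $t \equiv q^e \bmod n$ for some $e$.
  Such an $e$ is odd, as $t \equiv 3 \bmod 4$.
  Its divisor $k$ is then odd too, and $q^e = t = t^e$ in the $2$-group
  $(\Z/2^j\Z)^\times$ forces $q \equiv t \bmod 2^j$.
  Conversely, these two conditions give (P1) with $e = k$.
  Assume that they hold.
  Then $L = L_{4m} = \F_{q^{2k}}$, and the fixed field of the bar is
  $L_{2m} = \F_{q^k}$.
  Norms of finite fields are surjective, so (P2) holds.
  The prime $2$ is critical only if $j = 2$, and then $c\bar c = c^2 \ne -1$ for
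  $c \in L_{n/2}$.
  By Lemma~\ref{lem:odd} and Proposition~\ref{prop:crit}\ref{crit1}, (P3) is
  therefore equivalent to primitivity of $\Cyc m(\F_q)$.
\end{proof}

\end{document}
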